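# Smooth orbit equivalence determines an Anosov Gaussian thermostat

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two Anosov Gaussian thermostats on closed surfaces are smoothly orbit equivalent if and only if they differ by a diffeomorphism and a conformal rescaling. No curvature, closedness or isotopy assumption is needed. The main step is to extend the orbit equivalence to a biholomorphism of transport twistor spaces. For Anosov magnetic flows we show that exactly one real parameter escapes rigidity.

## 1. Introduction

Surfaces are closed, connected and oriented, and smooth means $C^\infty$. A *thermostat* $(M,g,\lambda)$, with $\lambda\in C^\infty(SM,\mathbb R)$, is the flow $\varphi_s$ on the unit tangent bundle $\pi:SM\to M$ whose trajectories solve
$$\nabla_{\dot\gamma}\dot\gamma=\lambda(\dot\gamma)J\dot\gamma .$$
Here $J$ is rotation by $\pi/2$. The generator is $F=X+\lambda V$, where $X$ and $V$ are the geodesic and vertical vector fields.

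The *degree* of the thermostat is the degree of $\lambda$ as a trigonometric polynomial on the fibres. Except in Proposition E and §8, the degree is at most one:
$$\lambda(v)=b(\pi v)+\theta(v),$$
with $b$ a function and $\theta$ a 1-form on $M$. The thermostat is *Gaussian* if $b=0$ and *magnetic* if $\theta=0$.

Write $\star\theta=-\theta\circ J$. By the conformal change formula for geodesic curvature, $(g,b,\theta)$ and $(e^{2f}g,b',\theta')$ have the same oriented trajectories if and only if
$$b'=e^{-f}b,\qquad \theta'=\theta+\star df. \tag{1}$$

A *smooth orbit equivalence* is a diffeomorphism $\phi:SM_1\to SM_2$ with $d\phi(F_1)\in\mathbb R_{>0}F_2$. *Sliding* $\phi$ means replacing it by $v\mapsto\varphi^2_{\tau(v)}\phi(v)$, with $\tau$ smooth.

For an Anosov thermostat the genus is at least two, so the oriented fibre generates the centre of $\pi_1(SM)$. Call $\phi$ *positive* if it preserves this generator. Positivity is no restriction: reversing the orientation of $M_1$ and the sign of $\lambda_1$ leaves the flow unchanged. An equivalence isotopic to the identity (unit tangent bundles being identified by scaling) is positive.

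### Previous results

- Guillarmou, Lefeuvre and Paternain [GLP] proved marked length spectrum rigidity for Anosov geodesic flows on surfaces.
- Echevarría Cuesta [EC] proved the strongest result known to us for Gaussian thermostats. He assumes negative thermostat curvature and a smooth orbit equivalence isotopic to the identity. He obtains $\psi$ isotopic to the identity with $\psi^*g_2=e^{2f}g_1$. If moreover $\star\theta_1$ or $\star\theta_2$ is closed, then $\star(\psi^*\theta_2-\theta_1)$ is exact. He also obtains the conformal equivalence for Anosov magnetic flows.
- Assenza, De Simoi, Marshall Reber and Terek [ADMT] proved that two Anosov magnetic systems with cohomologous magnetic forms have isometric metrics if they are related by a volume-preserving conjugacy isotopic to the identity.
- Bohr, Monard and Paternain [BMP] proved rigidity for biholomorphisms between twistor spaces of Anosov geodesic flows. They raised the question of which orbit equivalences extend holomorphically.

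The paper [EC] leaves open whether the curvature and closedness assumptions are needed, and what form $\phi$ has. It also leaves open the mixed case, the relation between the magnetic fields, and degree two.

### New results

**Theorem A.** *Let $\phi$ be a positive smooth orbit equivalence between Anosov Gaussian thermostats $(M_1,g_1,\theta_1)$ and $(M_2,g_2,\theta_2)$. There are an orientation-preserving diffeomorphism $\psi:M_1\to M_2$ and $f\in C^\infty(M_1,\mathbb R)$ such that*
$$\psi^*g_2=e^{2f}g_1,\qquad \psi^*\theta_2=\theta_1+\star df. \tag{2}$$
*After sliding, $\phi(v)=d\psi(v)/|d\psi(v)|$. If $M_1=M_2$ and $\phi$ is isotopic to the identity, then so is $\psi$.*

The same $f$ occurs in both equations. By (1) the converse holds, so this is a complete classification.

**Corollary B.** *Suppose that, for two Anosov Gaussian thermostats on $M$, the closed trajectories in each nontrivial free homotopy class have the same unstable Poincaré multiplier. Then (2) holds with $\psi$ isotopic to the identity.*

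The twistor space $Z$, recalled in §3, is the closed unit disc bundle with a complex structure on its interior.

**Theorem C.** *Let $\phi$ be a positive smooth orbit equivalence between Anosov thermostats of degree at most one. After sliding, $\phi$ extends to a homeomorphism $\Psi:Z_1\to Z_2$ that is biholomorphic in the interior. On the zero sections, $\Psi$ restricts to an orientation-preserving conformal diffeomorphism $\psi:M_1\to M_2$. If $\phi$ is isotopic to the identity, then so is $\psi$.*

For a magnetic system $(g,b)$ let $A$ be the area, $B=\int_M b\,dA$ the flux, and $\nu=B/\sqrt A$. The number $\nu$ is invariant under the homotheties $(g,b)\mapsto(c^2g,b/c)$, $c>0$.

**Theorem D.** *(a) If two Anosov magnetic systems with $\nu_1=\nu_2$ are related by a positive smooth orbit equivalence, then $\psi^*g_2=c^2g_1$ and $\psi^*b_2=b_1/c$. Here $c>0$ is a constant and $\psi$ is as in Theorem C.*

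*(b) Let $(g,b)$ be any Anosov magnetic system. For small $|z|$ define $(g_z,b_z)$ by*
$$\partial_z^2g_z=-2K_{g_z}g_z,\qquad \partial_zg_z=2b_zg_z,\qquad (g_0,b_0)=(g,b).$$
*These systems are smoothly orbit equivalent to $(g,b)$ by maps isotopic to the identity, and $d\nu/dz>0$.*

Thus $\nu$ identifies each positive smooth orbit equivalence class of Anosov magnetic systems, modulo homotheties and orientation-preserving diffeomorphisms, with an open subset of $\mathbb R$.

**Proposition E.** *In degree two, a smooth orbit equivalence isotopic to the identity between Anosov thermostats need not preserve the conformal class in Teichmüller space.*

### Method

The Anosov property yields a complete Kähler metric on the interior of $Z$. With $L^2$ estimates for $\bar\partial$ we show that $\phi$ induces an isomorphism between the algebras of holomorphic functions of polynomial growth, and that these algebras determine the spaces. A winding number argument then shows that fibres go to fibres.

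The idea of transferring fibrewise holomorphic invariant objects comes from [PU, GLP]. The algebra was studied for geodesic flows in [BLP]. The local model in Lemma 8 is inspired by [LM], and the division argument in Lemma 7 is Hörmander's [Hö].

## 2. Dynamical preliminaries

Let $\hat M$ be the universal cover of $M$. We use two known facts about Anosov thermostats, both also recalled in [EC].

**(D1)** The flow is topologically orbit equivalent to the geodesic flow of a hyperbolic metric on $M$, by a homeomorphism isotopic to the identity [Gh]. Hence it is transitive. On $S\hat M$ we have $d(\pi v,\pi\varphi_sv)\to\infty$ uniformly in $v$ as $|s|\to\infty$. Each orbit in $S\hat M$ lies at finite Hausdorff distance from exactly one other orbit, its *partner*.

**(D2)** The weak stable and weak unstable bundles are $C^1$ [Ha] and transverse to $V$ [DP, Lemma 4.1].

Put $H=[V,X]$ and $G=[V,F]=H+(V\lambda)V$. The relations $[V,H]=-X$ and $[X,H]=KV$ give
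$$[F,G]=\mathbb KV-\lambda F-(V\lambda)G,\qquad \mathbb K=K-H\lambda+\lambda^2+FV\lambda. \tag{3}$$

Let $\xi_+$ and $\xi_-$ be the 1-forms with $\xi_\pm(V)=1$ whose kernels are the weak unstable and weak stable bundles, respectively. Put $r_\pm=-\xi_\pm(G)$. Invariance of the kernels gives
$$j_\pm(s,v):=\xi_\pm\big(d\varphi_{-s}V(\varphi_sv)\big)=\exp\int_0^s r_\pm(\varphi_{s'}v)\,ds'.$$
By the Anosov property, $j_\pm$ grows exponentially as $s\to\pm\infty$, uniformly in $v$. The forms $\xi_\pm$ are distinct at every point and agree on $F$ and $V$. So $r_+\ne r_-$ everywhere, and the growth forces $r_+>r_-$. Differentiating $j_\pm$ twice and using (3), we get
$$Fr_\pm+r_\pm^2+(V\lambda)r_\pm+\mathbb K=0. \tag{4}$$

The quadrants $Q_v=\{\xi_+>0,\ \xi_->0\}\subset T_vSM/\mathbb RF$ are flow invariant. Since $\log(j_+/j_-)=\int_0^s(r_+-r_-)$, we obtain:

**(D3)** The map $s\mapsto\mathbb R_{>0}\,d\varphi_{-s}V(\varphi_sv)$ is a diffeomorphism from $\mathbb R$ onto the set of rays in $Q_v$.

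**Lemma 1.** *A positive smooth orbit equivalence can be slid to a smooth orbit equivalence satisfying*
$$d\phi(V_1)\in\mathbb R_{>0}V_2+\mathbb RF_2. \tag{5}$$

*Proof.* Each weak foliation of $S\hat M_2$ is transverse to the compact fibres, and $\hat M_2$ is simply connected. So its leaves are the level sets of a $C^1$ submersion $S\hat M_2\to S^1$ that is an orientation-preserving diffeomorphism on each fibre.

The map $\phi$ preserves the weak foliations. The image of an oriented fibre therefore lifts to a closed transversal homotopic to the oriented fibre. This transversal maps to $S^1$ by a local diffeomorphism of degree one. Hence $\xi_\pm(d\phi V_1)>0$, and $d\phi$ maps the quadrants $Q$ onto the quadrants $Q$.

By (D3) there is a unique $\tau(v)$ such that $d\varphi^2_{\tau(v)}d\phi V_1\in\mathbb R_{>0}V_2+\mathbb RF_2$. It is smooth by the implicit function theorem, and the slid map satisfies (5).

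Do the same for $\phi^{-1}$. Either composite of the two new maps has the form $v\mapsto\varphi_{T(v)}v$ and preserves the ray of $V$ modulo $F$. By (D3), $T=0$. So the slid map is a diffeomorphism. It preserves the direction of orbits because $\tau$ is bounded. ∎

**Lemma 2.** *There is a smooth $y>0$ on $SM$ such that $r=F\log y$ satisfies*
$$Fr+r^2+(V\lambda)r+\mathbb K<0. \tag{6}$$

*Proof.* We need $\mathcal Ly<0$, where $\mathcal L=F^2+(V\lambda)F+\mathbb K$. The positive continuous functions
$$y_+=\int_0^\infty j_+^{-1}\,ds,\qquad y_-=\int_{-\infty}^0j_-^{-1}\,ds$$
satisfy $Fy_\pm=r_\pm y_\pm\mp1$. For $y_0=y_++y_-$, the derivatives $Fy_0$ and $F^2y_0$ are continuous, and (4) gives $\mathcal Ly_0=r_--r_+<0$.

Put $\kappa*u=\int\kappa(s)\,u\circ\varphi_s\,ds$. For a sufficiently concentrated mollifier $\kappa$ we still have $\mathcal L(\kappa*y_0)<0$. Since $F^n(\kappa*u)=(-1)^n\kappa^{(n)}*u$, we may take $y=\kappa*u$ with $u$ smooth and uniformly close to $y_0$. ∎

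**Lemma 3.** *No orbit in $S\hat M$ meets a fibre $S_x$ twice. Let $c$ be a smooth closed curve in $S\hat M$, homotopic to the oriented fibre, with $\dot c\in\mathbb R_{>0}V+\mathbb RF$. If $\pi c$ avoids $x$ and has positive winding number around $x$, then no orbit meets both $c$ and $S_x$.*

*Proof.* Define $E_\pm:T_x\hat M\to\hat M$ by $E_\pm(sv)=\pi\varphi_{\pm s}v$ for $s\ge0$ and $v\in S_x$. These maps are $C^1$, with differential $\pm\mathrm{id}$ at $0$. They are smooth local diffeomorphisms elsewhere by (D3), and proper by (D1). So they are bijective, which proves the first claim.

It follows that, over $\hat M\setminus\{x\}$, the forward and backward half-orbits from $S_x$ form two smooth unit vector fields $R_\pm$. Each has index one at $x$. Let $\vartheta(v)\in\mathbb R/2\pi\mathbb Z$ be the angle from $R_\pm(\pi v)$ to $v$. Then
$$\deg(\vartheta\circ c)=1-\operatorname{wind}(\pi c,x)\le0 .$$
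On the set $\{\vartheta=0\}$ we have $F\vartheta=0$ and $V\vartheta=1$. So every zero of $\vartheta\circ c$ contributes $+1$ to the degree, and there are no zeros. ∎

## 3. A complete Kähler metric on twistor space

We recall the transport twistor space of Bohr and Paternain [BP1, BP2]. Let $Z=\{v\in TM:|v|\le1\}$, let $Y$ be its interior, and identify $M$ with the zero section.

Write $F=F^++F^0+F^-$, where $[V,F^\pm]=\pm iF^\pm$ and $[V,F^0]=0$. Parametrise $Z\setminus M$ by $e^{-t}v$, with $v\in SM$ and $t\ge0$. Define $T^{0,1}$ as the span of the commuting fields
$$V+i\partial_t,\qquad \Xi=e^{-t}F^++F^0+e^tF^-=F+itG+O(t^2).$$

In isothermal coordinates $g=e^{2\sigma}|dz|^2$, put $\mu=e^\sigma dz(v)$. On $SM$,
$$e^\sigma F=\mu\partial_z+\mu^{-1}\partial_{\bar z}+(a\mu+a_0+\bar a\mu^{-1})V$$
for some functions $a,a_0$ on the base. Hence $T^{0,1}$ is spanned by
$$\partial_{\bar\mu},\qquad \partial_{\bar z}+\mu^2\partial_z+i\mu(a\mu^2+a_0\mu+\bar a)\partial_\mu .$$
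This defines an integrable complex structure $I$ on all of $Y$, with the following properties.

**(Z1)** The fibres are holomorphic discs. The zero section is a complex curve with the complex structure of $g$, and $M\cdot M=\chi(M)<0$.

**(Z2)** On a complex line in $TY$, the map $d\pi$ is either zero or an orientation-preserving isomorphism. Indeed, $\ker d\pi$ is complex, and the quotient complex structure on $T_xM$ depends continuously on $\mu$ and equals $J$ at $\mu=0$.

**Lemma 4.** *With $y$ as in Lemma 2, the function $\rho_0=-\log(ty)$ is strictly plurisubharmonic for small $t>0$. Its Levi metric is smooth and positive definite up to $t=0$ in the frame*
$$e_1=F,\quad e_2=tG,\quad e_3=tV,\quad e_4=t\partial_t .$$

*Proof.* Let $\mathcal V$ be the span of the $e_i$ over functions smooth up to $t=0$. The fields $\operatorname{Re}\Xi,\operatorname{Im}\Xi,e_3,e_4$ also form a basis of $\mathcal V$, so $I$ preserves $\mathcal V$. Modulo $t\mathcal V$ we have $Ie_1=e_2$, $Ie_3=e_4$, and
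$$[e_1,e_2]=\mathbb Ke_3-(V\lambda)e_2,\quad [e_1,e_3]=-e_2,\quad [e_4,e_2]=e_2,\quad [e_4,e_3]=e_3 .$$
The brackets $[e_1,e_4]$ and $[e_2,e_3]$ vanish modulo $t\mathcal V$.

Let $e^i$ be the dual coframe, and work modulo forms whose coefficients are $t$ times smooth functions. Then $d\rho_0=-e^4-re^1$ and $d^c\rho_0:=-d\rho_0\circ I=e^3-re^2$. Therefore
$$dd^c\rho_0=-\big(Fr+(V\lambda)r+\mathbb K\big)\,e^1\wedge e^2+e^3\wedge e^4-r\,(e^1\wedge e^3+e^2\wedge e^4).$$
In the complex basis $(e_1,e_4)$ the associated Hermitian matrix is
$$\begin{pmatrix}-(Fr+(V\lambda)r+\mathbb K)&r\\ r&1\end{pmatrix}.$$
It is positive definite by (6). ∎

The only irreducible compact curve in $Y$ is $M$. Indeed, another such curve $C$ would have $[C]=n[M]$ with $n>0$ by (Z2). This would give $0\le C\cdot M=n\chi(M)<0$.

We now use Grauert's theorem [Gr]: if a complex manifold has an exhaustion that is strictly plurisubharmonic outside a compact set, then collapsing its maximal connected compact analytic sets gives a normal Stein space. So collapsing $M$ to a point $o$ gives a normal Stein surface $Y^*$. Since $M$ is not rational, $Y\to Y^*$ is the minimal resolution.

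Let $\mathfrak s$ be the canonical section of $\mathcal O(M)$. Choose a Hermitian metric on $\mathcal O(M)$ whose restriction to $M$ has negative curvature. Let $\rho_1$ be a regularised maximum of $\rho_0$ and a large constant. It extends to a smooth plurisubharmonic exhaustion of $Y$.

**Lemma 5.** *There are an integer $m\ge1$ and a function $\rho$, smooth on $Y\setminus M$, such that:*

- *$\rho-\log|\mathfrak s|^2$ is smooth near $M$;*
- *$\rho=m\rho_0$ near $\partial Z$;*
- *$\Omega=i\partial\bar\partial\rho$ extends from $Y\setminus M$ to a Kähler form on $Y$.*

*Proof.* For large $C$, the smooth extension of $i\partial\bar\partial(\log|\mathfrak s|^2+C|\mathfrak s|^2)$ is positive near $M$. Add a large multiple of the pullback of a smooth strictly plurisubharmonic function on $Y^*$. We get $\rho_2$ whose Levi form is positive on any prescribed compact set $K_0$.

Choose $K_0$ so that $\rho_1=\rho_0$ is strictly plurisubharmonic off the interior of $K_0$. Let $\kappa$ be a compactly supported cutoff equal to $1$ near $K_0$. Then $\rho=m\rho_1+\kappa\rho_2$ works for large $m$. ∎

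From now on, norms, distances and integrals on $Y$ refer to $\Omega$. Put $\delta(v)=1-|v|_g^2$, so that $e^{-\rho}\asymp\delta^m$ near $\partial Z$.

**Bounded geometry.** Take flow-box coordinates $(s,w)\in\mathbb R\times\mathbb R^2$ on $SM$, with $F=\partial_s$. Then $\mathcal V$ is spanned by $\partial_s$, $t\partial_w$ and $t\partial_t$. Around $(s_0,w_0,t_0)$ use the chart
$$\big(s-s_0,\ (w-w_0)/t_0,\ \log(t/t_0)\big).$$
By Lemma 4, on balls of a fixed radius in these charts the metric is uniformly positive. The metric and $I$ are also uniformly bounded with all derivatives.

So $\Omega$ is complete, with bounded curvature and positive injectivity radius, and interior elliptic estimates hold uniformly. Moreover $\log\delta$ is Lipschitz, $\int_Y\delta^3<\infty$, and $\Omega$ dominates a smooth metric on the compact manifold $Z$.

**Solving $\bar\partial$.** For $k\in\mathbb Z$, the weight $e^{-k\rho}$ is a smooth metric on $\mathcal O(-kM)$ with curvature $k\Omega$. Fix an integer $k_0\ge1$ with $k_0\Omega+\operatorname{Ric}\Omega\ge\Omega$. We use two cases of the standard $L^2$ existence theorem [De, Theorem 5.1 and Corollary 5.3]. In each, $f$ is $\bar\partial$-closed and the right-hand side is assumed finite.

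**(L1)** Let $k\ge k_0$, and let $\eta$ be quasi-plurisubharmonic with $i\partial\bar\partial\eta\ge-(k-k_0)\Omega$. If $f$ is a $(0,q)$-form with values in $\mathcal O(-kM)$ and $q\ge1$, then $f=\bar\partial h$ with
$$\int|h|^2e^{-k\rho-\eta}\le\int|f|^2e^{-k\rho-\eta}.$$
This is the theorem for $(2,q)$-forms with values in $K_Y^{-1}(-kM)$, whose curvature, including $\eta$, is at least $\Omega$.

**(L2)** Let $k\ge1$. If $f$ is a $(0,1)$-form with values in $\mathcal O(kM)$, then $f=\bar\partial h$ with
$$\int|h|^2e^{k\rho}\le\int|f|^2e^{k\rho}.$$
Here $\Omega$ is complete, and on a complex surface the curvature operator $[-k\Omega\wedge,\Lambda]$ equals $k>0$ in bidegree $(0,1)$.

## 4. Holomorphic functions of polynomial growth

Let $\mathcal H_N$ be the Hilbert space of holomorphic functions on $Y$ with $\|u\|_N^2=\int|u|^2\delta^N<\infty$. Elliptic estimates give
$$|\nabla^ju|\le C_{j,N}\,\delta^{-N/2}\|u\|_N. \tag{7}$$
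So $\mathcal A=\bigcup_N\mathcal H_N$ is the algebra of holomorphic functions bounded by a power of $\delta^{-1}$. Its elements are constant on $M$, so the evaluation $\mathrm{ev}_q$ is defined for $q\in Y^*$.

**Lemma 6.** *There is $N_0$ such that $\mathcal H=\mathcal H_{N_0}$ has the following properties.*

*(a) If $q\in Y\setminus M$ and $q'\ne q$, there is $u\in\mathcal H$ that vanishes at $q'$ and has any prescribed holomorphic 1-jet at $q$.*

*(b) For each $\varepsilon>0$ there is $c_\varepsilon>0$ such that $d(q,M\cup\{q'\})\ge\varepsilon$ implies*
$$\|\mathrm{ev}_q-\mathrm{ev}_{q'}\|_{\mathcal H^*}\ge c_\varepsilon\,\delta(q)^{-N_0/2}.$$

*Proof.* Put $d_q=d(q,\cdot)$. On balls of a fixed radius less than $1$, bounded geometry gives $\operatorname{Hess}(d_q^2/2)=\langle\cdot,\cdot\rangle+O(d_q^2)$. For a unit vector $e$ it follows that
$$\operatorname{Hess}\log d_q(e,e)+\operatorname{Hess}\log d_q(Ie,Ie)=\frac{2\big(1-(e\,d_q)^2-(Ie\,d_q)^2\big)}{d_q^2}+O(1)\ge-C.$$
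Since $\Omega$ is Kähler, the left side is $dd^c\log d_q(e,Ie)$. Cutting off $\log d_q^2$ at a fixed radius therefore gives $\eta_q\le0$ with $i\partial\bar\partial\eta_q\ge-C_0\Omega$, where $C_0$ is independent of $q$.

Fix an integer $k\ge k_0+6C_0$, and put $N_0=mk$ and $\eta=3\eta_q+3\eta_{q'}$. Let $u_0$ be holomorphic near $q$. Let $\kappa$ be a cutoff equal to $1$ near $q$, supported in the domain of $u_0$ and away from $M\cup\{q'\}$. Solve $\bar\partial h=\bar\partial(\kappa u_0)$ by (L1).

Near $q$ and $q'$ the function $h$ is holomorphic, and the weight forces it to vanish to order at least two. Since $\delta^{N_0}\le Ce^{-k\rho-\eta}$, the function $u=\kappa u_0-h$ lies in $\mathcal H$. This proves (a).

For (b), we may assume $\varepsilon$ is small. Take $u_0=1$, and let $\kappa$ be a fixed function of $d_q$, equal to $1$ for $d_q\le\varepsilon/4$ and to $0$ for $d_q\ge\varepsilon/2$. On the support of $\bar\partial\kappa$ we have $e^{-k\rho-\eta}\le C_\varepsilon\delta(q)^{N_0}$. Hence $u(q)=1$, $u(q')=0$ and $\|u\|_{N_0}^2\le C'_\varepsilon\delta(q)^{N_0}$. ∎

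Thus, for $N\ge N_0$, the map $\mathrm{ev}:Y^*\to\mathcal H_N^*$ is continuous and injective, and $\|\mathrm{ev}_q\|\to\infty$ as $q\to\partial Z$. So it is a homeomorphism onto a closed subset.

**Lemma 7.** *Let $\ell:\mathcal A\to\mathbb C$ be a unital algebra homomorphism that is bounded on every $\mathcal H_N$. Then $\ell=\mathrm{ev}_q$ for a unique $q\in Y^*$.*

*Proof.* Since $\mathcal H$ separates the points of $Y^*$, it suffices to show that $\ell|_{\mathcal H_N}$ is an evaluation for every $N\ge N_0$. Suppose this fails for some $N$.

Take an orthonormal basis $(u_j)$ of $\mathcal H_N$ and put $a_j=u_j-\ell(u_j)$. Then $\mathbf a=(a_j)$ is a holomorphic map from $Y$ to the Hilbert space $E$ of square-summable sequences. Since the evaluations form a closed set,
$$|\mathbf a(q)|=\|\mathrm{ev}_q-\ell\|_{\mathcal H_N^*}\ge c>0 .$$
Put $\mathbf b=\bar{\mathbf a}/|\mathbf a|^2$. By (7), $\mathbf a$, $\mathbf b$ and $\bar\partial\mathbf b$ are bounded by powers of $\delta^{-1}$.

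Let $\mathcal K^{p,q}$ be the space of $(0,q)$-forms $f$ with values in $\mathcal O(-k_0M)\otimes\Lambda^pE$ such that
$$\int\big(|f|^2+|\bar\partial f|^2\big)e^{-k_0\rho-n\rho_1}<\infty\quad\text{for some }n\ge0.$$
Contraction $\iota$ with $\mathbf a$ and exterior multiplication by $\mathbf b$ act on the factor $\Lambda^\bullet E$ and preserve this growth condition. They satisfy
$$\iota^2=0,\qquad \iota\bar\partial=\bar\partial\iota,\qquad \iota(\mathbf b\wedge f)+\mathbf b\wedge\iota f=f .$$

*Claim: if $f\in\mathcal K^{p,q}$ and $\bar\partial f=0=\iota f$, then $f=\iota h$ for some $\bar\partial$-closed $h\in\mathcal K^{p+1,q}$.*

We use downward induction on $q$. Put $h'=\mathbf b\wedge f$, so that $\iota h'=f$. If $q=2$ we are done. Otherwise $\bar\partial h'$ is killed by $\bar\partial$ and $\iota$. By induction, $\bar\partial h'=\iota h''$ with $h''\in\mathcal K^{p+2,q+1}$ closed. Applying (L1) componentwise with $\eta=n\rho_1$ gives $h''=\bar\partial w$ with $w\in\mathcal K^{p+2,q}$. Then $h=h'-\iota w$ proves the claim.

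Since $\ell\neq\mathrm{ev}_o$, there is $u\in\mathcal A$ with $u|_M=0$ and $\ell(u)=1$. Apply the claim to $u^{k_0}\in\mathcal K^{0,0}$. We get
$$u^{k_0}=\sum_ja_jh_j,\qquad h_j\in\mathcal A .$$
The partial sums are dominated by $|\mathbf a||h|$, so the series converges in some $\mathcal H_{N'}$. Applying $\ell$ gives $1=0$, a contradiction. ∎

## 5. Proof of Theorem C

By Lemma 1 we may assume (5). Call a smooth function or tensor *flat* if it vanishes to infinite order at $t=0$.

**Lemma 8.** *The map $\phi$ extends to a diffeomorphism $\Psi_0$ between neighbourhoods of $\partial Z_1$ and $\partial Z_2$, smooth up to the boundary, such that $d\Psi_0\,I_1-I_2\,d\Psi_0$ is flat.*

*Proof.* Comparing Taylor coefficients in $t$ shows:

$(*)$ If $(V+i\partial_t)u$ is flat and $u|_{t=0}=0$, then $u$ is flat.

Let $w$ be a local submersion from $SM$ to $\mathbb R^2$ with $Fw=0$. By Borel's lemma there is a smooth $\mathbb C^2$-valued map $W$ with Taylor series $\sum_n(it)^nV^nw/n!$. Then $(V+i\partial_t)W$ is flat. Since $\Xi$ commutes with $V+i\partial_t$ and $\Xi W|_{t=0}=Fw=0$, the function $\Xi W$ is flat by $(*)$. Hence $\bar\partial W$ is flat.

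Write $\operatorname{Im}W=t\zeta$, where $\zeta$ is smooth and $\zeta|_{t=0}=Vw\ne0$. Put
$$\widehat W=\big(\operatorname{Re}W,\ \zeta/|\zeta|,\ t|\zeta|\big)\in\mathbb R^2\times S^1\times[0,\infty).$$
The boundary value $(w,Vw/|Vw|)$ is a local diffeomorphism, because $FVw=-Gw$ is linearly independent of $Vw$. So $\widehat W$ is a local diffeomorphism of manifolds with boundary. Since $\widehat W$ is $W$ in polar coordinates, $t\,(dW)^{-1}$ is smooth up to $t=0$.

Apply this to a local submersion $w$ on $SM_2$ and to $w\circ\phi$ on $SM_1$, obtaining $W_2$ and $W_1$. By (5), $\widehat W_1=\widehat W_2\circ\phi$ at $t=0$. So $\Psi_w=\widehat W_2^{-1}\circ\widehat W_1$ extends $\phi$ locally. From $W_2\circ\Psi_w=W_1$ we see that $d\Psi_wI_1-I_2d\Psi_w$ is flat.

Any other choice of submersion is locally $w'=h\circ w$. Let $\tilde h$ be an almost analytic extension of $h$ to $\mathbb C^2$, that is, a smooth extension with $\bar\partial\tilde h$ vanishing to infinite order on $\mathbb R^2$. By $(*)$, $W_i'-\tilde h\circ W_i$ is flat for $i=1,2$. Hence $W_2'\circ\Psi_w-W_1'$ is flat. Dividing imaginary parts by $t$, we see that $\widehat W_2'\circ\Psi_w$ and $\widehat W_1'$ agree to infinite order.

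So the Taylor series of $\Psi_w$ along the boundary does not depend on $w$. Borel's lemma gives a global $\Psi_0$ with this Taylor series. It equals $\phi$ on the boundary and is a local diffeomorphism there, so it is a diffeomorphism near the boundary. ∎

**Lemma 9.** *There is a unital algebra isomorphism $T:\mathcal A_2\to\mathcal A_1$ such that, near $\partial Z_1$,*
$$|Tu-u\circ\Psi_0|\le C_{N,j}\,\delta^j\|u\|_N\qquad\text{for all }N,\ j\text{ and }u\in\mathcal H_N(Y_2). \tag{8}$$

*Proof.* Let $\kappa$ be a cutoff equal to $1$ near $\partial Z_1$ and supported in a thin collar. Put $u'=\kappa\cdot(u\circ\Psi_0)$. By (7) and Lemma 8, $\bar\partial u'$ and its derivatives are $O(\delta^j)\|u\|_N$ for every $j$.

For each $k\ge1$, (L2) gives $h_k$ with $\bar\partial h_k=\bar\partial u'$ and $\int|h_k|^2e^{k\rho}\le C\|u\|_N^2$. Then $u'-h_k$ is a holomorphic section of $\mathcal O(kM_1)$. A pole of order $n\ge1$ along $M_1$ would give a nonzero section of $\mathcal O(nM_1)|_{M_1}$, which has negative degree. So $u'-h_k$ is a holomorphic function.

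Elliptic estimates give $|h_k|\le C\delta^{mk/2}\|u\|_N$ near the boundary. By the maximum principle, $Tu:=u'-h_k$ does not depend on $k$, and (8) follows.

The maximum principle also shows that $Tu$ is the only holomorphic function with $Tu-u\circ\Psi_0\to0$ at the boundary. Together with (8), this makes $T$ a unital algebra homomorphism. The same construction for $\Psi_0^{-1}$ gives its inverse. ∎

*Proof of Theorem C.* By (8) and the maximum principle, $\mathrm{ev}_p\circ T$ is bounded on each $\mathcal H_N(Y_2)$, locally uniformly in $p\in Y_1$. Lemma 7 defines a map $\Psi:Y_1^*\to Y_2^*$ by
$$u(\Psi(p))=Tu(p)\qquad(u\in\mathcal A_2).$$
The map $p\mapsto\mathrm{ev}_p\circ T\in\mathcal H(Y_2)^*$ is continuous by the Cauchy estimates, and $\mathrm{ev}$ is a topological embedding. So $\Psi$ is continuous. The isomorphism $T^{-1}$ gives a continuous inverse.

The space $Y^*$ is an open cone over $SM$, and $H_1(SM)\neq0$. So $o$ is its only non-manifold point, and $\Psi(o_1)=o_2$. Elsewhere $\Psi$ and its inverse are holomorphic, because elements of $\mathcal H$ provide local coordinates by Lemma 6(a). By normality, $\Psi$ is an isomorphism of complex spaces. By uniqueness of the minimal resolution [BHPV, III.6], it lifts to a biholomorphism $\Psi:Y_1\to Y_2$ with $\Psi(M_1)=M_2$. By (Z1), $\psi=\Psi|_{M_1}$ is conformal and preserves orientation.

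As $p\to\partial Z_1$, estimate (8) gives
$$\|\mathrm{ev}_{\Psi(p)}-\mathrm{ev}_{\Psi_0(p)}\|_{\mathcal H^*}\to0 .$$
Lemma 6(b), with $q=\Psi_0(p)$, forces $d(\Psi(p),\Psi_0(p))\to0$. Since $\Omega$ dominates a smooth metric on $Z_2$, the map $\Psi$ extends continuously to the boundary by $\phi$. The extension is a continuous bijection of compact Hausdorff spaces, hence a homeomorphism.

Finally, $\Psi$ gives a homotopy between $\psi\circ\pi$ and $\pi\circ\phi$ on $SM_1$. If $\phi$ is isotopic to the identity, then $\psi$ induces the trivial outer automorphism of $\pi_1(M)$. So $\psi$ is homotopic to the identity, and isotopic to it by Baer's theorem. ∎

## 6. Gaussian thermostats

By (D1) the flow on $S\hat M$ is free and proper. Its orbit space $\mathcal G$ is therefore a smooth surface, and $S\hat M\to\mathcal G$ is a principal $\mathbb R$-bundle. The pair $(G,V)$ orients $\mathcal G$, and $\pi_1(\mathcal G)=\mathbb Z$. So $\mathcal G$ is an open annulus. By Lemma 3, each fibre $S_x$ projects to an embedded essential circle $C_x\subset\mathcal G$.

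Keep the normalisation (5), and lift $\Psi$ to the disc bundles over the universal covers. Then $\phi$ induces a diffeomorphism $\mathcal G_1\to\mathcal G_2$.

**Lemma 10.** *In the setting of Theorem C, suppose that $\phi(C_{x_1})$ meets $C_{x_2}$ for all $x_1\in\hat M_1$ and $x_2\in\hat M_2$. Then $\phi(v)=d\psi(v)/|d\psi(v)|$, and for some smooth $f$,*
$$\psi^*g_2=e^{2f}g_1,\qquad \psi^*b_2=e^{-f}b_1,\qquad \psi^*\theta_2=\theta_1+\star df .$$

*Proof.* Let $D$ be the closed fibre disc over $x_1$, and put $P=\pi\circ\Psi|_D:D\to\hat M_2$. This map is continuous, and smooth in the interior. By (Z1) and (Z2), at each interior point $dP$ is zero or an orientation-preserving isomorphism.

Suppose $dP\neq0$ somewhere. Then $P(D)$ has nonempty interior. By Sard's theorem, $P(D)$ contains a regular value $x_2$ off the smoothly parametrised curve $P(\partial D)$. All preimages of $x_2$ count positively, so this curve has positive winding number around $x_2$. By (5), Lemma 3 applies to $c=\phi|_{S_{x_1}}$. It gives $\phi(C_{x_1})\cap C_{x_2}=\emptyset$, a contradiction.

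So $P$ is constant, that is, $\pi\circ\phi=\psi\circ\pi$. Differentiating along $F_1$ gives the formula for $\phi$. Thus the conformal map $\psi$ preserves oriented trajectories, and (1) gives the rest. ∎

*Proof of Theorem A.* For a Gaussian thermostat, the flip $v\mapsto-v$ sends $(F,G,V)$ to $(-F,-G,V)$. It induces an involution of $\mathcal G$ that reverses the orientation of $\mathcal G$ and preserves each oriented circle $C_x$. So the involution exchanges the two components of $\mathcal G\setminus C_x$.

An orbit and its flip have the same projection to $\hat M$, and they are distinct by Lemma 3. So they are partners in the sense of (D1). The lift of $\phi$ is bi-Lipschitz, so it preserves partners and intertwines the two involutions.

Hence $\phi(C_{x_1})$ is connected and invariant under the involution. It cannot lie in one component of $\mathcal G_2\setminus C_{x_2}$, so it meets $C_{x_2}$. Lemma 10 and Theorem C complete the proof. ∎

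*Proof of Corollary B.* By the flip symmetry, the stable multiplier in a free homotopy class is the reciprocal of the unstable multiplier in the inverse class. So the topological orbit equivalence given by (D1) matches both multipliers at every closed orbit.

We use the periodic data theorem for orbit equivalences [GLRH, Theorem A.1]. It says that a direction-preserving orbit equivalence between smooth transitive Anosov flows in dimension three, which matches these multipliers, can be adjusted along orbits to a smooth one. Theorem A applies to the resulting map. That map is homotopic to the identity, which is all that the last paragraph of §5 uses. ∎

## 7. Magnetic flows: proof of Theorem D

Let $\alpha,\beta,\varpi$ be the coframe dual to $X,H,V$. Then $d\alpha=\varpi\wedge\beta$ and $d\varpi=-\pi^*(K\,dA)$. The closed form
$$\omega=\iota_F(\alpha\wedge\beta\wedge\varpi)=\beta\wedge\varpi+b\,\alpha\wedge\beta=-d\alpha+\pi^*(b\,dA)$$
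has kernel $\mathbb RF$, and descends to an area form on $\mathcal G$.

Write $\chi=\chi(M)$. Integrating (6) over $SM$ gives $2\pi\chi+\int_M b^2\,dA<0$. By the Cauchy–Schwarz inequality,
$$\nu^2<-2\pi\chi. \tag{9}$$

**(a)** Write $b\,dA=\frac{B}{2\pi\chi}K\,dA+d\varrho$. As in [EC, §4.2], the form
$$\Theta=-\alpha-\frac{B}{2\pi\chi}\varpi+\pi^*\varrho$$
is a primitive of $\omega$. Direct integration gives
$$\int_{S_x}\Theta=-\frac B\chi,\qquad \int_{SM}\Theta\wedge\omega=-2\pi A\Big(1+\frac{\nu^2}{2\pi\chi}\Big). \tag{10}$$

Normalise $\phi$ by Lemma 1. It preserves the flow direction and the signs of $\xi_\pm$. So it preserves orientation, and $\phi^*\omega_2=h\,\omega_1$ with $h>0$. Both forms are closed, so $F_1h=0$, and $h$ is constant by transitivity. The homothety with factor $c$ multiplies $\omega$ by $c$, so we may assume $h=1$.

Then $\phi^*\Theta_2-\Theta_1$ is closed, so the second integral in (10) is the same for both systems. Since $\nu_1=\nu_2$, inequality (9) gives $A_1=A_2$, and hence $B_1=B_2$. The fibre is torsion in $H_1(SM_1;\mathbb Z)$, so for all $x_1$ and $x_2$,
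$$\int_{\phi(S_{x_1})}\Theta_2=\int_{S_{x_1}}\Theta_1=\int_{S_{x_2}}\Theta_2 .$$

If $\phi(C_{x_1})$ and $C_{x_2}$ were disjoint, they would bound an annulus of nonzero area in $\mathcal G_2$. Lift this annulus to $S\hat M_2$ with boundary curves $\phi(S_{x_1})$ and $S_{x_2}$. Stokes' theorem then contradicts the last equality. So Lemma 10 applies, and $\theta_1=\theta_2=0$ forces $f$ to be constant.

**(b)** The equation is the hyperbolic geometric flow studied in [KLX]. For $g_z=e^{2\sigma}g$ it becomes the quasilinear wave equation
$$e^{2\sigma}(\sigma_{zz}+2\sigma_z^2)=\Delta_g\sigma-K_g,\qquad \sigma|_{z=0}=0,\quad \sigma_z|_{z=0}=b,$$
where $\Delta_g=\operatorname{div}\operatorname{grad}$. It has a unique smooth solution for small $|z|$ [Ta, Chapter 16], and $b_z=\partial_z\sigma$.

Identify the unit tangent bundles by scaling. Then $\partial_z\alpha_z=b_z\alpha_z$ and $\partial_z(b_z\,dA_z)=-K_{g_z}dA_z$. Therefore
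$$\partial_z\omega_z=d(\varpi_z-b_z\alpha_z)=d(\iota_{H_z}\omega_z).$$
By Moser's argument, the isotopy $\phi_z$ generated by $-H_z$ satisfies $\phi_z^*\omega_z=\omega_0$. So each $\phi_z$ is a smooth orbit equivalence, and in particular each $(g_z,b_z)$ is Anosov.

Finally $A'=2B$ and $B'=-2\pi\chi$. Hence $\nu'=(-2\pi\chi-\nu^2)/\sqrt A$, which is positive by (9). ∎

For constant curvature and constant $b$, this is the familiar action of the flow of $H$. A similar one-parameter freedom appears for Zoll magnetic systems in [BP2].

## 8. Degree two: proof of Proposition E

Let $g_0$ be a hyperbolic metric, and give $M\times\mathbb R$ the Lorentz metric $\bar g=(g_0-dz^2)/\cosh^2z$. Up to parametrisation, its null geodesics are the curves $(\gamma(z),z)$, with $\gamma$ a unit speed geodesic of $g_0$.

In the hyperboloid model, $(p,z)\mapsto(p/\cosh z,\tanh z)$ embeds the universal cover isometrically in the anti-de Sitter quadric. The graph of the signed distance to an oriented geodesic of $\mathbb H^2$ becomes part of a linear section of the quadric. So it is a totally geodesic null surface. Each null geodesic lies in exactly one such surface. These surfaces therefore define a foliation by curves of the space $\mathcal N$ of null geodesics of $M\times\mathbb R$.

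Let $R\in C^\infty(M)$ satisfy $|dR|<1$. Its graph $\Sigma_R$ is spacelike and meets each null geodesic once, transversally. Let $n$ be its future unit normal. Sending $v$ to the null geodesic with direction $n+Jv$ is a diffeomorphism $S\Sigma_R\to\mathcal N$.

The null surface containing this geodesic cuts $\Sigma_R$ in a curve tangent to $v$. The acceleration of that curve is tangent to the null surface, hence orthogonal to $n+Jv$. Its geodesic curvature in $\Sigma_R$ is therefore the quadratic form
$$\lambda_R(v)=\bar g(v,\bar\nabla_vn).$$
So the leaves in $\mathcal N$ are the orbits of a thermostat of degree at most two on $\Sigma_R\cong M$. For $R=0$ this is the geodesic flow of $g_0$. Scaling $R$ to zero shows that all these thermostats are smoothly orbit equivalent by maps isotopic to the identity. In particular they are Anosov.

The metric of $\Sigma_R$ is conformal to $g_0-dR^2$. Choose a nonzero trace-free, divergence-free symmetric tensor $h$ for $g_0$. Choose $R$ with $\int_M h(\nabla R,\nabla R)\,dA\neq0$; a localised function oscillating rapidly in a direction where $h\neq0$ will do. Then $\varepsilon\mapsto[g_0-\varepsilon\,dR^2]$ has nonzero velocity in Teichmüller space at $\varepsilon=0$. For small $\varepsilon>0$, the graph of $\sqrt\varepsilon\,R$ gives the required example. ∎
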